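\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[left=1in,top=1in,right=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\usepackage{hyperref}

\title[Nef Cycles and Second Chern Classes of Fano Manifolds]{Nef Cycles and Non-Pseudoeffective Second Chern Classes of Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second Chern class of a Fano manifold need not be pseudoeffective: in every dimension $n\geq 4$ there is a Fano $n$-fold whose $c_2$ is not a limit of effective classes. This is sharp, since $c_2$ is pseudoeffective on Fano surfaces and threefolds. The four-dimensional example is the Fano model $Y$ of the blow-up of $\PP^4$ at eight general points. It contains $240$ planes $P_r$ indexed by the roots of $\mathsf{E}_8$, and we show that the class $14K_Y^2+\sum_r[P_r]$ is positive on every surface in $Y$ but has intersection number $-4$ with $c_2(Y)$. Our main tools are the Hodge index theorem and the nefness of the anticanonical class of $\overline{M}_{0,6}$, whose consequences we average over the Weyl group. Finally, we determine all pairs $(j,n)$ for which $c_j$ is pseudoeffective on every Fano $n$-fold.
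\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}

\textit{Background.} Let $Z$ be a smooth complex projective variety of dimension $n\geq2$. Miyaoka \cite{Miyaoka} proved that if $K_Z$ is nef, then
\begin{equation}\label{miyaoka}
c_2(Z)\cdot H_1\cdots H_{n-2}\geq 0
\end{equation}
for all nef divisors $H_1,\dots,H_{n-2}$. The same inequality holds when $-K_Z$ is nef, and so for all Fano manifolds. In this generality it is a theorem of Ou \cite{Ou}, following work of Koll\'ar--Miyaoka--Mori--Takagi \cite{KMMT}, Xie \cite{Xie} and Peternell \cite{Peternell}. Inequalities of this kind control the $c_2$ term of the Riemann--Roch formula, and they are an input to both abundance and the boundedness of Fano varieties in dimension three.

These results are commonly referred to as the \textit{pseudoeffectivity} of $c_2$. For $n=3$ the name is accurate: by Kleiman's duality between nef divisors and curves, \eqref{miyaoka} says that $c_2(Z)$ lies in the closure of the cone of effective cycles. For $n\geq4$, however, membership in this closed cone is a stronger condition than \eqref{miyaoka}, because products of nef divisors need not generate the dual cone. This leaves the following question.

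\begin{ques}\label{main question}
Is the second Chern class of every Fano manifold a limit of effective classes?
\end{ques}

The answer is yes for toric varieties and for homogeneous spaces, and \eqref{miyaoka} gives the same answer whenever the numerical classes of codimension two form a one-dimensional space. To our knowledge the question has been open in each dimension $n\geq4$. The difficulty is that few cones of cycles of intermediate dimension are understood; see \cite{DELV} for abelian varieties and \cite{CLO} for blow-ups of projective space. The closest earlier result we know is due to Ottem \cite{Ottem}, who showed that $c_2$ has no effective multiple on the variety of lines of a very general cubic fourfold. That variety has trivial canonical class, and his theorem does not exclude $c_2$ from the closed cone.

\medskip
\textit{Results.} We answer Question \ref{main question} in the negative. Let $X$ be the blow-up of $\PP^4$ at eight general points. Flipping $36$ curves turns $X$ into a smooth Fano fourfold $Y$, which was studied by Mukai \cite{Mukai} and by Casagrande, Codogni and Fanelli \cite{CCF}. It contains $240$ planes $P_r\cong\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$, one for each root $r$ of $\mathsf{E}_8$.

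\begin{thm}[Theorem \ref{nef theorem} and Corollary \ref{not psef}]
The class
\begin{equation}\label{alpha}
\alpha:=14K_Y^2+\sum_r[P_r]
\end{equation}
satisfies $\alpha\cdot\Sigma>0$ for every surface $\Sigma\subset Y$, and $\alpha\cdot c_2(Y)=-4$. In particular $c_2(Y)$ is not a limit of effective classes.
\end{thm}

The number $-4$ comes from a short computation, so the content of the theorem is the positivity of $\alpha$. A surface $\Sigma$ can have negative intersection number with $P_r$, but only if the two share a curve, and the degree of this curve bounds the negativity. We must therefore bound the total degree of the curves which $\Sigma$ shares with the $240$ planes.

We do so by estimating in two ways how often these curves meet each other. An upper bound comes from the Hodge index theorem on a resolution of $\Sigma$ (Proposition \ref{hodge}). A lower bound comes from a collection of $2160$ divisors in $Y$, each a blow-up of $\PP^3$ at fourteen points. In such a divisor, ten of the planes cut out the ten lines joining five of these points. Blowing up $\PP^3$ along these five points and ten lines produces $\overline{M}_{0,6}$, whose anticanonical class is nef. This gives an inequality for $\Sigma$, which we average over the Weyl group of $\mathsf{E}_8$ (Proposition \ref{averaged}). The two bounds turn out to be incompatible with $\alpha\cdot\Sigma\leq0$.

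The higher Chern classes of Fano manifolds are easily seen to fail pseudoeffectivity, so $c_2$ was the only undecided case. Taking products, we obtain the complete picture.

\begin{thm}[Theorem \ref{classification}]
Let $1\leq j\leq n$. The class $c_j(Z)$ is pseudoeffective for every Fano manifold $Z$ of dimension $n$ if and only if either $j=1$, or $j=2$ and $n\leq3$.
\end{thm}

\subsection{Outline, Conventions, and AI Disclosure}

\textit{Outline.} Section \ref{section 2} recalls the construction of $Y$ and of its planes and divisors. Section \ref{section 3} computes the intersection numbers we need. Section \ref{section 4} establishes the two bounds described above, and Section \ref{section 5} combines them to prove that $\alpha$ is positive. Section \ref{section 6} draws the consequences and poses some questions.

\medskip
\textit{Conventions.} We work over $\mathbb{C}$. Curves and surfaces are reduced and irreducible, and cycle classes are taken with real coefficients modulo numerical equivalence. From here on, \textit{pseudoeffective} always means lying in the closure of the cone spanned by classes of subvarieties. A codimension two class on a smooth fourfold is \textit{nef} if it is non-negative on every surface, or equivalently on every pseudoeffective class of codimension two. We often use the same symbol for a divisor class and its pullback.

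\medskip
\textit{AI Disclosure.} The arguments and text of this paper were produced by a language model. No computer calculation is used, and every numerical step can be checked by hand.

\section{Background on the Fano Model}\label{section 2}

The geometry in this section is known; see \cite{CCF}, where it is developed through vector bundles on a del Pezzo surface of degree one. We quote the construction of $Y$ and the Cremona action, and derive the rest in the form we need.

\subsection{Flips and the Weyl Group}

Let $X$ be the blow-up of $\PP^4$ at general points $p_1,\dots,p_8$, with hyperplane class $H$ and exceptional divisors $E_1,\dots,E_8$. Write $L_{ij}\subset X$ for the strict transform of the line through $p_i$ and $p_j$, and $Q_i\subset X$ for that of the rational normal quartic through all the points except $p_i$. Let $\mathcal{C}$ be the set of these $28+8$ curves.

\begin{thm}[\cite{Mukai}; see also Section 5 of \cite{CCF}]\label{model}
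The curves in $\mathcal{C}$ are pairwise disjoint. Let $\sigma:\widehat X\to X$ be their blow-up. Each exceptional divisor $F_C$ is isomorphic to $C\times\PP^2$ and has normal bundle $\cO(-1,-1)$. There are a smooth Fano fourfold $Y$ and a morphism $\pi:\widehat X\to Y$ which is the blow-up of $36$ pairwise disjoint planes $P_C$ with normal bundle $\cO(-1)^{\oplus2}$, and which restricts on $F_C$ to the projection onto $\PP^2=P_C$.
\end{thm}

Since $X$ and $Y$ are isomorphic in codimension one, we identify their divisors. Intersecting with the fibers of $\pi$ shows that $\pi^*D=\sigma^*D+\sum_C(D\cdot C)F_C$. Hence a line $\ell\subset P_C$ satisfies
\begin{equation}\label{flip}
D\cdot\ell=-D\cdot C,
\end{equation}
where the left side is computed on $Y$ and the right side on $X$. We write
\[
A:=-K_Y=5H-3\sum_iE_i.
\]

Give $\Pic(Y)$ the symmetric form with $(H,H)=3$, $(H,E_i)=0$ and $(E_i,E_j)=-\delta_{ij}$. Then $(A,A)=(A,E_i)=3$ and $(A,H)=15$, so $\Pic(Y)=\mathbb{Z}A\oplus\Lambda$ with $\Lambda:=A^\perp$. Equipped with the form $\ip{\cdot}{\cdot}:=-(\cdot,\cdot)$, the lattice $\Lambda$ is the root lattice $\mathsf{E}_8$, with simple roots $E_i-E_{i+1}$ and $H-E_1-\dots-E_5$. Let $\Phi$ be its set of roots, and let its Weyl group $W$ act on $\Pic(Y)$ fixing $A$.

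The simple reflections are induced by transpositions of the points and by the standard Cremona transformation centered at $p_1,\dots,p_5$. Each of these acts birationally on the moduli space of ordered eight-tuples, and lifts to an isomorphism in codimension one between the corresponding blow-ups (see Chapter VI of \cite{DO}). Two Fano manifolds which are isomorphic in codimension one have the same anticanonical ring, and so are isomorphic. As $W$ is finite, we obtain the following

\begin{lem}\label{symmetry}
For every $w\in W$, the variety $Y$ arises as in Theorem \ref{model} from a general eight-tuple of points in such a way that the hyperplane class and the exceptional classes are $wH$ and $wE_1,\dots,wE_8$.
\end{lem}

Thus any statement we prove using Theorem \ref{model} remains true after applying $w$ to all the classes involved. We do not claim that $W$ acts on $Y$.

We will use these standard properties of $\mathsf{E}_8$ (see Chapter 4 of \cite{CS}).
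\begin{itemize}
\item $\Lambda$ is unimodular, and $W$ acts absolutely irreducibly on $\Lambda\otimes\mathbb{R}$.
\item There are $240$ roots, and each has inner product $-1$ with exactly $56$ others. The group $W$ is transitive on ordered pairs of roots with any given inner product.
\item The set $\Omega$ of vectors $\lambda\in\Lambda$ with $\ip{\lambda}{\lambda}=4$ has $2160$ elements and is a single $W$-orbit.
\item For $\lambda\in\Omega$, the set $\Phi_\lambda:=\{r\in\Phi:\ip{\lambda}{r}=2\}$ has $14$ elements, any two of which have inner product $0$ or $1$. A root orthogonal to $\lambda$ has inner product $-1$ with exactly two elements of $\Phi_\lambda$, and $0$ or $1$ with the others.
\end{itemize}
For the last point, use the usual orthonormal coordinates $u_0,\dots,u_7$ and take $\lambda=2u_0$. Then $\Phi_\lambda$ consists of the $u_0\pm u_i$ and the roots orthogonal to $\lambda$ are the $\pm u_i\pm u_j$, with $i,j\geq1$ distinct.

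\subsection{Planes and Fixed Divisors}

For $r\in\Phi$, define a numerical curve class $\ell_r$ on $Y$ by
\begin{equation}\label{line class}
(aA+\nu)\cdot\ell_r=a-\ip{\nu}{r}\qquad(a\in\mathbb{Z},\ \nu\in\Lambda).
\end{equation}
No two of these classes are proportional. Put $\lambda_i:=E_i-A\in\Lambda$, so that $\ip{\lambda_i}{\lambda_j}=3+\delta_{ij}$.

\begin{prop}\label{configuration}
The following statements hold.
\begin{enumerate}
\item For each $r\in\Phi$, the curves with class proportional to $\ell_r$ sweep out a plane $P_r\cong\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$. Its lines have class $\ell_r$. The planes $P_C$ are among the $P_r$.
\item If $r\neq r'$ then $P_r\cap P_{r'}$ is finite, and it is empty if $\ip{r}{r'}\in\{0,1\}$.
\item For each $\lambda\in\Omega$, the class $A+\lambda$ contains a unique effective divisor $E_\lambda$. It is the blow-up of $\PP^3$ at fourteen distinct points, with exceptional divisors $P_r$ for $r\in\Phi_\lambda$. If $h$ is the hyperplane class of this $\PP^3$, then
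\begin{equation}\label{restriction}
(aA+\nu)|_{E_\lambda}=\big(3a-\ip{\nu}{\lambda}\big)h-\sum_{r\in\Phi_\lambda}\big(a-\ip{\nu}{r}\big)P_r.
\end{equation}
\item For $i\neq j$, the divisors $E_i=E_{\lambda_i}$ and $E_j=E_{\lambda_j}$ meet transversally in $Y$, and their intersection is a disjoint union of seven of the planes $P_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Fourteen curves of $\mathcal{C}$ meet the divisor $E_i\cong\PP^3$ of $X$, each transversally at one point. So $\widehat E_i:=\sigma^{-1}(E_i)$ is the blow-up of $\PP^3$ at fourteen points. It meets the corresponding divisors $F_C$ in sections $\{\mathrm{pt}\}\times\PP^2$, transversally to the fibers of $\pi$. Hence $\pi$ maps $\widehat E_i$ isomorphically onto the divisor $E_i$ of $Y$, and takes these sections to the planes $P_C$. The divisors $\widehat E_i$ and $\widehat E_j$ are disjoint, and exactly seven curves of $\mathcal{C}$ meet both $E_i$ and $E_j$. In $Y$ the two divisors therefore meet exactly along the seven corresponding planes $P_C$, with different normal directions at every point. This will give (4) once (1) is known.

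We have $A\cdot C=-1$ for all $C\in\mathcal{C}$. By \eqref{flip} and unimodularity, the class of a line in $P_C$ is given by \eqref{line class} for a unique vector $r_C\in\Lambda$, and $\ip{\lambda_i}{r_C}=1+E_i\cdot C$. Inverting the Gram matrix of the $\lambda_i$ gives
\[
\ip{x}{y}=\sum_ix_iy_i-\frac{3}{25}\Big(\sum_ix_i\Big)\Big(\sum_iy_i\Big),\qquad\text{where }x_i=\ip{\lambda_i}{x},\ y_i=\ip{\lambda_i}{y}.
\]
Thus $\ip{r_C}{r_C}$ equals $14-12$ for a line and $29-27$ for a quartic, and the $r_C$ are $36$ distinct roots. Writing $r_{ij}:=r_{L_{ij}}$, we also find $\ip{r_{12}}{r_{13}}=1$ and $\ip{r_{12}}{r_{34}}=0$.

A curve with class proportional to $\ell_{r_C}$ is negative on at least two of the $E_i$. It therefore lies in one of the $36$ planes, and its class forces that plane to be $P_C$. Lemma \ref{symmetry} now gives (1) for all roots. Distinct planes contain no common curve, since their line classes are not proportional. The rest of (2) follows from Lemma \ref{symmetry} and the disjointness of $P_{r_{12}}$, $P_{r_{13}}$ and $P_{r_{34}}$.

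It suffices to prove (3) for $\lambda=\lambda_1$. Uniqueness holds because $E_1$ is exceptional on $X$. The fourteen roots $r_C$ with $E_1\cdot C=1$ make up $\Phi_{\lambda_1}$, so only \eqref{restriction} remains. A general line in $\PP^3$ lies in the locus where $X$ and $Y$ agree, so $D=aA+\nu$ has degree $(D,E_1)=3a-\ip{\nu}{\lambda_1}$ on it. The degrees of $D$ on the exceptional planes are given by \eqref{line class}.
\end{proof}

\section{Intersection Numbers and Their Averages}\label{section 3}

\begin{defn}
For a surface $\Sigma\subset Y$ we set
\[
k:=A^2\cdot\Sigma,\qquad\mu_r:=[P_r]\cdot\Sigma,\qquad\mu:=\frac1{240}\sum_{r\in\Phi}\mu_r.
\]
\end{defn}

The number $k$ is a positive integer, and $\alpha\cdot\Sigma=14k+240\mu$. Our goal is thus to show that
\begin{equation}\label{goal}
\mu>-\frac{7}{120}k.
\end{equation}

\begin{lem}\label{averages}
Let $\Sigma\subset Y$ be a surface.
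\begin{enumerate}
\item The averages of $A\cdot E_\lambda\cdot\Sigma$ and $E_\lambda^2\cdot\Sigma$ over $\lambda\in\Omega$ are $k$ and $(28\mu-k)/3$, respectively.
\item If $\Sigma\subset E_\lambda$ and $d:=h^2\cdot\Sigma$, then $4\mu=k-3d$. In particular $d$ does not depend on the choice of $E_\lambda$ containing $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric form $b(D,D'):=\frac1{|W|}\sum_{w\in W}wD\cdot wD'\cdot\Sigma$ is $W$-invariant. By irreducibility,
\[
b(aA+\nu,a'A+\nu')=aa'k-\kappa\ip{\nu}{\nu'}
\]
for a constant $\kappa$. Taking traces gives $8\kappa=-\sum_ju_j^2\cdot\Sigma$ for any orthonormal basis $u_0,\dots,u_7$ of $\Lambda\otimes\mathbb{R}$. By Proposition \ref{configuration}(4) and Lemma \ref{symmetry} we have $b(E_1,E_2)=7\mu$, that is,
\begin{equation}\label{kappa}
k-3\kappa=7\mu.
\end{equation}
The averages in (1) are $b(A,E_1)=k$ and $b(E_1,E_1)=k-4\kappa=(28\mu-k)/3$.

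For (2), write the class of $\Sigma$ on $E_\lambda$ as $dh-\sum m_rP_r$. On this threefold $h^3=P_r^3=1$ and all mixed products vanish. So \eqref{restriction} gives $k=9d-\sum m_r$ and
\[
\nu^2\cdot\Sigma=d\ip{\nu}{\lambda}^2-\sum_{r\in\Phi_\lambda}m_r\ip{\nu}{r}^2.
\]
Summing over $\nu=u_0,\dots,u_7$ gives $8\kappa=2\sum m_r-4d=14d-2k$. Now substitute into \eqref{kappa}.
\end{proof}

\begin{lem}\label{chern}
We have $c_2(Y)\cdot P_r=-2$ and $c_2(Y)\cdot A^2=34$. Hence $c_2(Y)\cdot\alpha=-4$.
\end{lem}

\begin{proof}
Let $t$ be the class of a line in $\PP^2$. On $P_r$ the total Chern class of $T_Y$ is $(1+t)^3(1-t)^2$, which gives $c_2(Y)\cdot P_r=-2$. A general plane of class $h$ in $E_\lambda$ misses the exceptional divisors, and $E_\lambda$ restricts to $-t$ on it by \eqref{restriction}. There the total Chern class of $T_Y$ is $(1+t)^4(1-t)$, so $c_2(Y)$ has degree $2$ on this plane. Since $A|_{E_\lambda}=3h-\sum P_r$, we get
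\[
c_2(Y)\cdot A\cdot E_\lambda=3\cdot2+14\cdot2=34
\]
for every $\lambda$. As $E_\lambda+E_{-\lambda}=2A$, it follows that $c_2(Y)\cdot A^2=34$. Finally, $14\cdot34-240\cdot2=-4$.
\end{proof}

As a check, the same method gives $A^4=27-14=13$, and Riemann--Roch then gives $h^0(Y,A)=1+(2\cdot13+34)/12=6$. Both values agree with \cite{CCF}.

\section{Inequalities for Surfaces}\label{section 4}

Throughout this section $\Sigma\subset Y$ is a surface which is not one of the planes $P_r$. Choose a smooth projective surface $S$ and a morphism $f:S\to Y$, birational onto $\Sigma$, such that every scheme-theoretic preimage
\[
\Gamma_r:=f^{-1}(P_r)
\]
is an effective Cartier divisor, possibly zero. Products of two divisor classes in this section are computed on $S$. In particular $A$ is nef and $A^2=k$.

\begin{defn}
We set $\delta_r:=A\cdot\Gamma_r$, and write $\delta$ for the average of $\delta_r$ over $\Phi$. We write $\tau$ for the average of $\Gamma_r\cdot\Gamma_{r'}$ over the ordered pairs of roots with $\ip{r}{r'}=-1$.
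\end{defn}

\subsection{...from the Hodge Index Theorem}

Distinct divisors $\Gamma_r$ may share curves contracted by $f$, so their intersection numbers can be negative. The last part of the next lemma controls this.

\begin{lem}\label{local}
Let $r\neq r'$ be roots.
\begin{enumerate}
\item $D\cdot\Gamma_r=(D\cdot\ell_r)\,\delta_r$ for every $D\in\Pic(Y)$.
\item $\Gamma_r^2=-\mu_r-2\delta_r$.
\item $\mu_r+\delta_r\geq0$.
\item $\Gamma_r\cdot\Gamma_{r'}=0$ if $\ip{r}{r'}\in\{0,1\}$. In all cases, $\Gamma_r\cdot\Gamma_{r'}\geq-(\mu_r+\delta_r)-(\mu_{r'}+\delta_{r'})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $D-(D\cdot\ell_r)A$ is trivial on $P_r$.

The map $f$ lifts to the blow-up of $Y$ along $P_r$, and $\Gamma_r$ is the pullback of the exceptional divisor $F\cong\PP^1\times\PP^2$. The normal bundle of $P_r$ has first Chern class $-2A|_{P_r}$. By the key formula for a blow-up (Proposition 6.7(a) of \cite{Fulton}), the class $[P_r]$ therefore pulls back to $F\cdot(-2A-F)$. This gives (2).

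The class $-A-F$ restricts to $\cO(1,0)$ on $F$, so $-A-\Gamma_r$ is non-negative on every component of $\Gamma_r$. Hence for every divisor $B$ with $0\leq B\leq\Gamma_r$ we have
\begin{equation}\label{subdivisor}
0\leq B\cdot(-A-\Gamma_r)\leq\Gamma_r\cdot(-A-\Gamma_r)=\mu_r+\delta_r.
\end{equation}
This gives (3).

The first claim of (4) is Proposition \ref{configuration}(2). For the second, let $B$ be the coefficientwise minimum of $\Gamma_r$ and $\Gamma_{r'}$. It maps into the finite set $P_r\cap P_{r'}$, so $A\cdot B=0$, and then $B^2\leq0$ by the Hodge index theorem. The effective divisors $\Gamma_r-B$ and $\Gamma_{r'}-B$ have no common component, so their product is non-negative. Therefore
\[
\Gamma_r\cdot\Gamma_{r'}\geq B\cdot\Gamma_r+B\cdot\Gamma_{r'}-B^2\geq B\cdot\Gamma_r+B\cdot\Gamma_{r'},
\]
and we conclude by applying \eqref{subdivisor} to both $r$ and $r'$.
\end{proof}

\begin{prop}\label{hodge}
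We have
\[
56\tau\leq\frac{240\delta^2}{k}+3\mu+4\delta.
\]
\end{prop}

\begin{proof}
Let $\Gamma:=\sum_r\Gamma_r$, so that $A\cdot\Gamma=240\delta$. Only pairs of roots with inner product $2$, $-1$ or $-2$ contribute to $\Gamma^2$. Taking these in order, Lemma \ref{local} gives
\[
\frac{\Gamma^2}{240}\geq(-\mu-2\delta)+56\tau-2(\mu+\delta).
\]
On the other hand, the Hodge index theorem gives $k\,\Gamma^2\leq(240\delta)^2$.
\end{proof}

\subsection{...from Five Points in Space}

The threefold in the next lemma is Kapranov's model of $\overline{M}_{0,6}$ \cite{Kapranov}. The nefness of its anticanonical class is classical, and we include a short proof.

\begin{lem}\label{m06}
Let $V$ be obtained from $\PP^3$ by blowing up five points in linearly general position, and then the strict transforms of the ten lines joining them. Let $h$ be the hyperplane class, and let $e_i$ and $g_{ij}$ be the exceptional divisors over the points and the lines. Then
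\[
-K_V=4h-2\sum_ie_i-\sum_{i<j}g_{ij}
\]
is nef.
\end{lem}

\begin{proof}
The strict transform $\Delta_{ijl}$ of the plane through three of the points has class $h-e_i-e_j-e_l-g_{ij}-g_{il}-g_{jl}$. Hence
\[
-K_V=\Delta_{123}+\Delta_{124}+\Delta_{125}+\Delta_{345}+e_1+e_2+2g_{12},
\]
and it suffices to check that $-K_V$ is nef on each of these components. The surface $e_i$ is a plane blown up at four general points, and $-K_V$ restricts to the class of conics through them. On $g_{12}\cong\PP^1\times\PP^1$ it restricts to $\cO(1,1)$. The surface $\Delta_{ijl}$ is a plane blown up at three of the five points and at the point $x$ where it meets the line through the other two. On it, $-K_V$ restricts to the class of lines through $x$. All of these classes are nef.
\end{proof}

Now view the divisor $E_1\subset Y$ as a blow-up of $\PP^3$. For $2\leq i\leq6$, let $q_i\in\PP^3$ be the point lying under $P_{r_{1i}}$. It is the projection of $p_i$ from $p_1$, so $q_2,\dots,q_6$ are in linearly general position. For $2\leq i<j\leq6$, let $C_{ij}\subset E_1$ be the strict transform of the line through $q_i$ and $q_j$, and put
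\[
s_{ij}:=\lambda_1-r_{1i}-r_{1j}.
\]
Since $\ip{r_{1i}}{r_{1j}}=1$, the vector $s_{ij}$ is a root orthogonal to $\lambda_1$. The ten curves $C_{ij}$ are pairwise disjoint.

\begin{lem}\label{lines}
The line through $q_i$ and $q_j$ contains no third blown-up point, and $P_{s_{ij}}\cap E_1=C_{ij}$ as schemes.
\end{lem}

\begin{proof}
The first claim holds because $A|_{E_1}=3h-\sum P_r$ is ample. By \eqref{restriction} it follows that
\[
(aA+\nu)\cdot C_{ij}=a-\ip{\nu}{s_{ij}}.
\]
So $C_{ij}$ has class $\ell_{s_{ij}}$, and it is a line in $P_{s_{ij}}$ by Proposition \ref{configuration}(1). In particular $P_{s_{ij}}$ meets $P_{r_{1i}}$. If $P_{s_{ij}}$ were contained in the smooth threefold $E_1$, these two planes would meet in a curve, contrary to Proposition \ref{configuration}(2). Therefore $E_1$ cuts out a divisor on $P_{s_{ij}}$. This divisor has degree $E_1\cdot\ell_{s_{ij}}=1$ and contains $C_{ij}$, so it equals $C_{ij}$.
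\end{proof}

Our next bound has an error term which accounts for the divisors $E_\lambda$ containing $\Sigma$.

\begin{defn}
Let $\Omega_\Sigma:=\{\lambda\in\Omega:\Sigma\subset E_\lambda\}$. If $\Omega_\Sigma$ is empty we set $\varepsilon:=0$. Otherwise we set
\[
\varepsilon:=\frac{|\Omega_\Sigma|}{2160}\,d,
\]
with $d$ as in Lemma \ref{averages}(2).
\end{defn}

\begin{prop}\label{averaged}
We have
\begin{align}
k-14\delta&\geq-3\varepsilon,\label{first}\\
4k+26\mu-60\delta+60\tau&\geq-12\varepsilon.\label{second}
\end{align}
\end{prop}

\begin{proof}
Define divisor classes on $S$ by
\[
R:=E_1-\sum_{r\in\Phi_{\lambda_1}}\Gamma_r,\qquad N:=-4R-2\sum_{2\leq i\leq6}\Gamma_{r_{1i}}-\sum_{2\leq i<j\leq6}\Gamma_{s_{ij}}.
\]
The map $f$ lifts to a morphism $\hat f:S\to\widehat X$, and $R$ is the pullback of the class of $\widehat E_1$. Recall that $\pi$ identifies $\widehat E_1$ with $E_1\subset Y$. Since $\widehat E_1$ is pulled back from $X$, its normal bundle in $\widehat X$ has class $-h$.

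We claim that $N$ is non-negative on every curve of $S$ which $\hat f$ maps into $\widehat E_1$. Each scheme $\pi^{-1}(P_{s_{ij}})$ is locally defined by two equations, and by Lemma \ref{lines} their restrictions to $\widehat E_1$ define the smooth curve $C_{ij}$. On an open neighborhood $U$ of $\widehat E_1$, these ten schemes are therefore pairwise disjoint smooth surfaces transverse to $\widehat E_1$. Let $U'\to U$ be their blow-up, with exceptional divisors $G_{ij}$. The map $\hat f^{-1}(U)\to U$ lifts to $U'$, and there $N$ is the pullback of
\[
-4\widehat E_1-2\sum_iF_{L_{1i}}-\sum_{i<j}G_{ij}.
\]
By transversality, the full preimage of $\widehat E_1$ in $U'$ is the blow-up of $E_1$ along the ten curves $C_{ij}$. This is the blow-up of the threefold $V$ of Lemma \ref{m06} at the nine remaining points, and the displayed class restricts on it to the pullback of $-K_V$. The claim follows.

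If $\Sigma\not\subset E_1$, then $R$ is represented by an effective divisor all of whose components map into $\widehat E_1$. Hence $R\cdot A\geq0$ and $R\cdot N\geq0$. If $\Sigma\subset E_1$, then $\hat f(S)\subset\widehat E_1$ and $R=-h$. In this case $R\cdot A=-3d$. Also $R\cdot N\geq-4d$, because $h$ is nef and the $\Gamma_r$ are effective.

For $w\in W$, define $R_w$ and $N_w$ in the same way, with $w$ applied to $E_1$ and to all of the roots involved. By Lemma \ref{symmetry} the same bounds hold for them, with the two cases distinguished by whether $w\lambda_1\in\Omega_\Sigma$. Denoting the average over $w\in W$ by a bar, we obtain
\begin{equation}\label{before}
\overline{R\cdot A}\geq-3\varepsilon,\qquad\overline{R\cdot N}\geq-4\varepsilon.
\end{equation}

It remains to evaluate these averages. Let $r\in\Phi_{\lambda_1}$, and let $s$ be a root orthogonal to $\lambda_1$, so that $E_1\cdot\ell_r=-1$ and $E_1\cdot\ell_s=1$. Let $r',r''$ be the two elements of $\Phi_{\lambda_1}$ having inner product $-1$ with $s$. Lemma \ref{local} gives
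\[
R^2=E_1^2-\sum_{t\in\Phi_{\lambda_1}}\mu_t,\qquad R\cdot\Gamma_r=\mu_r+\delta_r,\qquad R\cdot\Gamma_s=\delta_s-\Gamma_{r'}\cdot\Gamma_s-\Gamma_{r''}\cdot\Gamma_s,
\]
and likewise after applying any $w$. By Lemma \ref{averages}(1) and the transitivity properties of $W$, these three quantities have averages $-(k+14\mu)/3$, $\mu+\delta$ and $\delta-2\tau$. In the same way $\overline{R\cdot A}=k-14\delta$. Thus
\[
\overline{R\cdot N}=\frac43(k+14\mu)-10(\mu+\delta)-10(\delta-2\tau)=\frac{4k+26\mu-60\delta+60\tau}{3},
\]
and \eqref{before} gives both inequalities.
\end{proof}

\section{Positivity on All Surfaces}\label{section 5}

We first show that the error term is small for any surface which might violate \eqref{goal}.

\begin{lem}\label{error}
Suppose that $\Sigma\subset Y$ is a surface with $\mu\leq-\frac7{120}k$. Then $\Sigma$ is not one of the planes $P_r$, and $\varepsilon<k/168$.
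\end{lem}

\begin{proof}
A plane $P_r$ is an exceptional divisor of some $E_\lambda$. It has $k=1$ and $d=0$, so $\mu=1/4$ by Lemma \ref{averages}(2). Hence $\Sigma$ is not such a plane, and Section \ref{section 4} applies to it. We may assume that $\Omega_\Sigma$ is non-empty. Then $d\geq1$ is the degree of the image of $\Sigma$ in $\PP^3$.

By Proposition \ref{configuration}(4) and Lemma \ref{symmetry}, for each $w\in W$ at most one of $w\lambda_1,\dots,w\lambda_8$ lies in $\Omega_\Sigma$. Averaging over $W$ gives $|\Omega_\Sigma|/2160\leq1/8$, and so $\varepsilon\leq d/8$. Lemmas \ref{local}(3) and \ref{averages}(2) give $\delta\geq-\mu=(3d-k)/4$. Substituting both bounds into \eqref{first}, we find
\[
k-\frac72(3d-k)\geq-\frac38d,\qquad\text{that is,}\qquad k\geq\frac94d.
\]
If $d\leq2$, then since $k$ is an integer this forces $k\geq\frac52d$. It would follow that $\mu=(k-3d)/4\geq-k/20$, contrary to our assumption. So $d\geq3$.

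Now let $\lambda\neq\lambda'$ be elements of $\Omega_\Sigma$. The effective divisor $E_{\lambda'}|_{E_\lambda}$ contains $\Sigma$, and by \eqref{restriction} its image in $\PP^3$ has degree $3-\ip{\lambda}{\lambda'}$. As $d\geq3$, we get $\ip{\lambda}{\lambda'}\leq0$. A set of non-zero vectors in $\mathbb{R}^m$ with pairwise non-positive inner products has at most $2m$ elements, so $|\Omega_\Sigma|\leq16$. Therefore
\[
\varepsilon\leq\frac{16}{2160}\cdot\frac49k=\frac{4}{1215}k<\frac{k}{168}.\qedhere
\]
\end{proof}

\begin{thm}\label{nef theorem}
Every surface $\Sigma\subset Y$ satisfies $\alpha\cdot\Sigma>0$. In particular $\alpha$ is nef.
\end{thm}

\begin{proof}
Suppose that $\Sigma$ violates \eqref{goal}, and put $x:=\mu/k$ and $y:=\delta/k$. Then $x\leq-7/120$, and $\varepsilon<k/168$ by Lemma \ref{error}. Lemma \ref{local}(3) and \eqref{first} give
\[
\frac7{120}\leq-x\leq y\leq\frac1{14}\Big(1+\frac{3\varepsilon}{k}\Big)<\frac1{10}.
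\]
Multiply \eqref{second} by $14/k$ and bound $\tau$ using Proposition \ref{hodge}. The result is
\begin{equation}\label{final}
56+409x-780y+3600y^2\geq-\frac{168\,\varepsilon}{k}>-1.
\end{equation}
The left side is increasing in $x$, and it is decreasing in $y$ for $y\leq13/120$. It is therefore at most its value at $x=-7/120$ and $y=7/120$, which is
\[
\frac{6720-2863-5460+1470}{120}=-\frac{133}{120}<-1.
\]
This contradicts \eqref{final}.
\end{proof}

\section{Consequences of Positivity}\label{section 6}

\subsection{...for Chern Classes}

A nef class is non-negative on every pseudoeffective class, so Theorem \ref{nef theorem} and Lemma \ref{chern} give the following

\begin{cor}\label{not psef}
The second Chern class of the Fano fourfold $Y$ is not pseudoeffective.
\end{cor}

\begin{thm}\label{classification}
Let $1\leq j\leq n$. The class $c_j(Z)$ is pseudoeffective for every Fano manifold $Z$ of dimension $n$ if and only if either $j=1$, or $j=2$ and $n\leq3$.
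\end{thm}

\begin{proof}
The class $c_1$ of a Fano manifold is ample. For $j=2$ and $n\leq3$, pseudoeffectivity follows from \eqref{miyaoka} and Kleiman's duality.

For the converse, note that restriction from $Z\times\PP^m$ to a fiber $Z\times\{\mathrm{pt}\}$ preserves pseudoeffectivity, because any given subvariety meets a general fiber properly. It also sends $c_j(Z\times\PP^m)$ to $c_j(Z)$. So a counterexample for $c_j$ in one dimension gives counterexamples in all larger dimensions. For $j=2$ we start with $Y$. For $j\geq3$ we start with the product of a smooth cubic threefold and $\PP^{j-3}$, which is a Fano $j$-fold with $\deg c_j=-6(j-2)<0$.
\end{proof}

\subsection{...for Cones of Surfaces}

By \eqref{miyaoka}, products of nef divisors on $Y$ are non-negative on $c_2(Y)$. Lemma \ref{chern} therefore separates $\alpha$ from all of them.

\begin{cor}
The class $\alpha$ is both effective and nef, but it does not lie in the closed convex cone generated by products of two nef divisors on $Y$.
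\end{cor}

The coefficient $14$ in \eqref{alpha} was chosen because it suffices for Corollary \ref{not psef}, and we have not tried to minimize it. It cannot be made negative. Indeed, \eqref{restriction} gives $E_{-\lambda}|_{E_\lambda}=7h-3\sum P_r$, so the effective cycle $E_\lambda\cdot E_{-\lambda}$ has $d=7$ and $k=21$, and hence $\mu=0$ by Lemma \ref{averages}(2).

\begin{ques}
Is the class $\sum_r[P_r]$ itself nef?
\end{ques}

Our argument depends on the large number of extremal rays of $Y$, which leaves the following question untouched.

\begin{ques}
Is $c_2(Z)$ pseudoeffective for every Fano manifold $Z$ of Picard number one?
\end{ques}

\end{document}
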